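\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathfrak b}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\area}{area}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Badly approximable interval exchanges on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a $C^1$ family of interval exchanges which, off countably many hypersurfaces, has nonzero symplectic twist and no connections, the badly approximable exchanges form a hyperplane absolute winning set. This solves the analogue of Davenport's problem for every nondegenerate analytic hypersurface, and for Mahler's curve, with any irreducible permutation.
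\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be an irreducible permutation of $\{1,\dots,d\}$, $d\ge2$, and let $\mathbf a\in\RR_+^d$. The \textbf{interval exchange} $f=f_{\pi,\mathbf a}$ cuts $[0,\sum a_i)$ into intervals of lengths $a_1,\dots,a_d$ and translates the $i$-th one to position $\pi(i)$. Write $D$ and $D'$ for the sets of the $d-1$ cut points before and after the exchange. A \textbf{connection} is an equality $f^nx'=x$ with $x\in D$, $x'\in D'$ and $n\ge0$. Consider
\[
\Bad(\pi):=\Big\{\mathbf a\in\RR_+^d \ \Big|\ \inf_{n\ge0,\ x\in D,\ x'\in D'}(n+1)\,|f^nx'-x|>0\Big\},
\]
the set of \textbf{badly approximable} (or bounded type) \textbf{interval exchanges}; see~\cite{KW,HMU}. For $d=2$ the condition says that $a_1/a_2$ is a badly approximable number. Such exchanges are uniquely ergodic~\cite{Bo,Ma2}. The set $\Bad(\pi)$ is Lebesgue null, but it has full Hausdorff dimension (D.~Kleinbock and B.~Weiss~\cite{KW}) and is winning (J.~Chaika, Y.~Cheung and H.~Masur~\cite{CCM}).

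These results say nothing about a prescribed curve or submanifold of $\RR_+^d$. For badly approximable vectors, the corresponding question is Davenport's problem. It was solved by D.~Badziahin and S.~Velani~\cite{BV} for planar curves and by V.~Beresnevich~\cite{Be} for analytic manifolds, and the winning property was obtained later~\cite{BNY2,DS}. For interval exchanges, the closest result is that of Y.~Minsky and B.~Weiss~\cite{MW2}. They proved that almost every exchange on a sufficiently smooth \emph{positive} curve, such as Mahler's curve $(t,t^2,\dots,t^d)$, is uniquely ergodic. Positivity is a sign condition involving every invariant measure of the exchange.

In this note, we show that badly approximable exchanges are winning on curves and manifolds. In place of positivity we assume only that one explicit bilinear expression does not vanish. For the case that remains open, see Remark~\ref{remOpen}.

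\subsection{Statement of results}
The intersection form of $\pi$ is
\[
\omega(\mathbf a,\mathbf c):=\sum_{i<j,\ \pi(i)>\pi(j)}(a_jc_i-a_ic_j).
\]
Its rank is $2g$, where $g\ge1$ is the genus of $\pi$. Throughout, $U\subset\RR^k$ is open. Call a subset of $\RR^k$ \textbf{thin} if it lies in a countable union of $C^1$ hypersurfaces; for $k=1$ this means countable. We abbreviate hyperplane absolute winning to HAW (see Subsection~\ref{subsecBack}).

\begin{theo}\label{thmIET}
Let $\mathbf a:U\to\RR_+^d$ be $C^1$. Suppose that, for all $t$ outside a thin set, $f_{\pi,\mathbf a(t)}$ has no connection and $\omega(\mathbf a(t),\partial_j\mathbf a(t))\ne0$ for some $j$. Then $\{t\in U\mid \mathbf a(t)\in\Bad(\pi)\}$ is HAW in $U$.
\end{theo}

Let $M$ be a connected real-analytic submanifold of the simplex $\{\mathbf a\in\RR_+^d\mid\sum a_i=1\}$. It is \textbf{nondegenerate} if it spans $\RR^d$, and \textbf{isotropic} if $\omega(\mathbf a,\mathbf c)=0$ whenever $\mathbf c$ is tangent to $M$ at $\mathbf a$.

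\begin{coro}\label{coroMan}
If $M$ is nondegenerate and not isotropic, then $\Bad(\pi)\cap M$ is HAW in every analytic chart of $M$, and so has Hausdorff dimension $\dim M$. A nondegenerate $M$ is never isotropic if $g=1$ or $\dim M\ge d-g$. In particular, the conclusion holds for every nondegenerate hypersurface of the simplex.
\end{coro}

\begin{coro}\label{coroMahler}
The set of $t>0$ such that $(t,t^2,\dots,t^d)\in\Bad(\pi)$ for every $d\geq 2$ and every irreducible $\pi$ is HAW in $(0,\infty)$.
\end{coro}

All three statements come from the following theorem on translation surfaces, which is proved in Section~\ref{secProof}. Its terms are defined below.

\begin{theo}\label{thmSurf}
Let $X(t)$, $t\in U$, be a $C^1$ family of translation surfaces. Suppose that, for all $t$ outside a thin set, $X(t)$ has no vertical saddle connection and the twist at $t$ is nonzero. Then the set of $t$ for which $X(t)$ is bounded is HAW in $U$.
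\end{theo}

For the family of rotations of a single surface, this is due to Chaika, Cheung and Masur~\cite{CCM}. A general family need not look like a horocycle at small scales, because different parts of the surface may be sheared at different speeds, even in opposite directions. We will find one part on which it does look like a horocycle, keep that part from degenerating, and show that a part of maximal complexity must be the whole surface.

\subsection{Background on winning sets and translation surfaces}\label{subsecBack}

The hyperplane absolute game~\cite{BFKRW}, a variant of Schmidt's game~\cite{Sch}, has a parameter $0<\beta<1/3$. Bob chooses nested closed balls $B_n\subset\RR^k$ with radii $r_{n+1}\ge\beta r_n$. After each $B_n$, Alice chooses a neighborhood, of radius at most $\beta r_n$, of an affine hyperplane, and $B_{n+1}$ must miss it. A set $E$ is \textbf{HAW} if, for every $\beta$, Alice can force $\bigcap B_n$ to meet $E$. It is HAW in $U$ if $E\cup(\RR^k\setminus U)$ is HAW.

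A nonempty closed set $K\subset\RR^k$ is \textbf{diffuse} if there is $0<\beta<1$ such that, for all $t\in K$, all $r$ below some fixed bound, and all affine hyperplanes $H$, some point of $K\cap B(t,r)$ is at distance at least $\beta r$ from $H$. We need these facts:\medskip

\noindent$\bullet$ HAW sets have full Hausdorff dimension in every open set, and countable intersections of HAW sets are HAW. The complement of a thin set is HAW~\cite{BFKRW}.

\noindent$\bullet$ A Borel set which meets every diffuse set is HAW. Indeed, by~\cite{BNY1} (and~\cite{BHNS} for $k=1$) it suffices to meet the support of every Ahlfors regular absolutely decaying measure, and these supports are diffuse~\cite{BFKRW}.\medskip

A \textbf{translation surface} $X$ is always compact and connected, and carries a nonempty finite set $\Sigma$ of marked points containing its cone points. We write $\hol\gamma=(\int_\gamma dx,\int_\gamma dy)$, and $\sys X$ for the length of a shortest saddle connection. For $p\in X$, let $r(p)$ be the radius of the largest embedded open Euclidean disc in $X\setminus\Sigma$ centered at $p$. Put
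\[
G_T=\begin{pmatrix}e^T&0\\0&e^{-T}\end{pmatrix},\qquad u_\sigma=\begin{pmatrix}1&\sigma\\0&1\end{pmatrix}.
\]
We call $X$ \textbf{bounded} if $\inf_{T\ge0}\sys G_TX>0$. Two more facts will be used:\medskip

\noindent$\bullet$ If $X$ has no vertical saddle connection, then its vertical flow is minimal and has finitely many ergodic probability measures~\cite{Ke1,Ka}.

\noindent$\bullet$ (Nondivergence; \cite[Section 6]{MW1}, see also~\cite{KW}.) Let $\mu$ be a probability measure on $[-1,1]$ whose support contains $0$. Suppose that $cr^\alpha\le\mu(B(\sigma,r))\le r^\alpha/c$ for $\sigma$ in the support and $r\le1$, where $\alpha,c>0$. Let $X$ have area one, let $R>0$, and suppose that each saddle connection has length at least $1$ in $u_{R\sigma}X$ for some $\sigma\in[-1,1]$. Then, for all $\eta>0$,
\[
\mu\{\sigma\mid\sys u_{R\sigma}X<\eta\}\le C\eta^{\theta},
\]
where $C,\theta>0$ depend only on $\alpha$, $c$, the genus and $|\Sigma|$.\medskip

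A \textbf{piece} of $X$ is a compact connected subsurface $W\subset X\setminus\Sigma$ of positive genus, none of whose boundary curves is contractible in $X\setminus\Sigma$. Its \textbf{complexity} $\xi(W)$ is three times its genus plus its number of boundary curves. Define $\xi(X)$ in the same way, counting marked points. Then $\xi(W)\le\xi(X)$. If a piece $W$ lies in the interior of a piece $W'$, then $\xi(W)\le\xi(W')$, with equality only when $W'$ is $W$ with collars attached. To see this, note that a boundary curve of $W$ which is not peripheral in $W'$ can be added to a pants decomposition of $W$.

For a translation surface $Z$ and $\eps<\frac12\sys Z$, let $Z[\eps]$ be the set of points at distance at least $\eps$ from the marked points. An \textbf{$\eps$-chart of $Z$ in $X$} is a diffeomorphism $h$ from $Z[\eps]$ onto a piece of $X$ with $\|Dh-I\|\le\eps$ in flat coordinates. The next lemma is a pointed form of a known compactness statement; compare~\cite[Section 2]{MiWr}.

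\begin{lemm}\label{lemmCompact}
Let $X_n$ have bounded area and complexity, and let $p_n\in X_n$ satisfy $\inf r(p_n)>0$. After passing to a subsequence, there are a translation surface $Z$ and $\eps_n$-charts $h_n$ of $Z$ in $X_n$, with $\eps_n\to0$, whose images contain $p_n$.
\end{lemm}

\begin{proof}
We may assume that the marked Riemann surfaces $(X_n,\Sigma)$ converge to a stable curve. The forms $dx+i\,dy$ are bounded in $L^2$. We may therefore assume that they converge, locally uniformly away from the nodes, to a form which is holomorphic on each component of the normalization.

In a plumbing annulus $|q_n|/\delta\le|z|\le\delta$, write the form as $F_n\,dz/z$. Then $|F_n|=O(\delta)+o(1)$ on the boundary, and hence inside. So every point of the annulus lies on a short loop which is not contractible in $X_n\setminus\Sigma$, and $r$ is small there. It is also small near marked points, and on components where the limit form vanishes.

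Thus a subsequence of $p_n$ converges to an unmarked smooth point of a component $Z$ with nonzero form. Mark on $Z$ the nodes and the limits of marked points. These include the zeros of the form, by Hurwitz's theorem. A diagonal argument gives the maps $h_n$. Their boundary curves are not contractible, by stability.
\end{proof}

The boundary curves of such charts have length $O(\eps_n)$. Hence, uniformly in $z$,
\begin{equation}\label{eqnRad}
r(h_n(z))\le\operatorname{dist}(z,\Sigma)+o(1).
\end{equation}

\subsection{The setup}
A family $X(t)$ is \textbf{$C^1$} if, locally, its members are glued from triangles in a fixed pattern, with vertex set $\Sigma$, and the edge vectors are $C^1$ in $t$. Maps which are affine on triangles then identify all nearby $X(t)$ with one marked surface $S$, carrying closed, piecewise constant forms $dx_t$ and $dy_t$. We use this identification without comment. The $\RR^k$-valued form
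\[
\nu_t:=\nabla_t(dx_t)=\varphi_t\,dy_t+\chi_t\,dx_t
\]
is closed, and its coefficients are constant on each triangle and continuous in $t$. The \textbf{twist} at $t$ is $\int_S dx_t\wedge\nu_t=\int_{X(t)}\varphi_t$.

\begin{proof}[Proof of Theorem~\ref{thmIET}, given Theorem~\ref{thmSurf}]
We use Masur's suspension~\cite{Ma1}. Put $\zeta_i=(a_i(t),\pi(i)-i)$. Form the polygon whose upper sides are the $\zeta_i$ in their natural order and whose lower sides are the $\zeta_i$ in the order given by $\pi$, and glue corresponding sides. This gives a $C^1$ family $X(t)$. The first return of the vertical flow to the horizontal diagonal is $f=f_{\pi,\mathbf a(t)}$. The upper vertices lie above $D$ and the lower ones below $D'$, so vertical saddle connections correspond to connections. The $j$-th coordinate of the twist is the signed area of the polygon built from the vectors $(a_i,\partial_ja_i)$, which is $\omega(\mathbf a,\partial_j\mathbf a)$.

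It remains to recall why $\sys G_TX(t)\ge\rho>0$ for all $T\ge0$ implies $\mathbf a(t)\in\Bad(\pi)$. There is no vertical saddle connection in this case. Let $\eta=|f^nx'-x|$. Flow upward from the vertex below $x'$ to $f^nx'$, move horizontally to $x$, and flow upward to the vertex above $x$. This path joins marked points and has nonzero holonomy. Its horizontal variation is $\eta$ and its vertical variation is at most $C(n+1)$, where we may take $C\ge\rho$. Thus $e^T\eta+e^{-T}C(n+1)\ge\rho$ for all $T\geq 0$. Taking $e^T=2C(n+1)/\rho$ gives $(n+1)\eta\ge\rho^2/(4C)$.
\end{proof}

\begin{proof}[Proof of the corollaries]
A connection forces a nontrivial rational linear relation among the $a_i$~\cite{Ke1}. The zero set of a nonzero analytic function on a connected open set is thin. So Theorem~\ref{thmIET} gives the first claim of Corollary~\ref{coroMan}.

Suppose that $M$ is isotropic. Differentiating $\omega(\mathbf a,\partial_j\mathbf a)=0$ and antisymmetrizing gives $\omega(\partial_i\mathbf a,\partial_j\mathbf a)=0$. Hence $\omega$ vanishes on a subspace of dimension $\dim M+1$, and $\dim M+1\le d-g$. If $g=1$, the image of $\mathbf a$ in the plane $\RR^d/\ker\omega$ has locally constant direction wherever it is nonzero, so $M$ is degenerate. A hypersurface has dimension $d-2$, which is at least $d-g$ when $g\ge2$.

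On Mahler's curve, $\omega(\mathbf a,\mathbf a')$ is a nonempty sum of terms $(i-j)t^{i+j-1}$ with $i<j$, so it never vanishes. Connections occur only at algebraic $t$. Intersecting over all $d$ and $\pi$ gives Corollary~\ref{coroMahler}.
\end{proof}

\section{A proof of Theorem~\ref{thmSurf}}\label{secProof}

Let $E$ be the set of bounded parameters, and let $N$ be a thin Borel set containing the exceptional ones. Since the complement of $N$ is HAW, it is enough to show that the Borel set $E\cup N\cup(\RR^k\setminus U)$ meets every diffuse set. So we fix a diffuse set $K\subset U\setminus N$, with constant $\beta$, and look for a bounded parameter in $K$.

We work in a small open ball $B$ which meets $K$ and on whose closure a single triangulation is available. Let $A$ bound the areas there, and write $X(t,T):=G_TX(t)$. In the flat coordinates $(x,y)$ of $X(t,T)$ and $(x',y')$ of $X(t',T)$, with $t'=t+se^{-2T}$ and $|s|\le2$, we have
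\begin{equation}\label{eqnShear}
dx'=dx+s\cdot e^{-T}\nu_t+o(1),\qquad dy'=dy+o(1),\qquad e^{-T}\nu_t=\varphi_t\,dy+e^{-2T}\chi_t\,dx.
\end{equation}
The errors tend to zero uniformly as $T\to\infty$. In particular, for large $T$ the identification of $X(t,T)$ with $X(t',T)$ is uniformly bilipschitz, and its Jacobian tends to $1$.

\subsection{The speed of shearing}
For $t\in K\cap B$, let $M_L^t$ be the operator on $L^2(X(t))$ which averages over upward vertical segments of length $L$. Let $\psi_t=\lim_{L\to\infty}M_L^t\varphi_t$ be the projection of $\varphi_t$ onto the flow-invariant functions. For fixed $L$, the map $t\mapsto M_L^t\varphi_t$ is continuous in $L^2$, by dominated convergence. Hence
\[
t\longmapsto\|\psi_t\|=\inf_L\|M_L^t\varphi_t\|
\]
is upper semicontinuous on $K\cap B$. By Baire's theorem it has a point of continuity $t_*$ there.

The function $\psi:=\psi_{t_*}$ takes finitely many values, each on a set of positive area, and its integral is the twist. Fix a nonzero value $v\in\RR^k$ and put $P=\{\psi=v\}\subset S$. Below, a \textbf{sequence of scales} is a sequence $(t_n,T_n)$ with $t_n\in K$, $t_n\to t_*$ and $T_n\to\infty$.

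We claim that, in $L^2$,
\begin{equation}\label{eqnUnif}
\psi_t\to\psi\quad\text{and}\quad M_L^t\varphi_t\to\psi\qquad\text{as $t\to t_*$ in $K$ and $L\to\infty$.}
\end{equation}
For fixed $L_0$, the quantity $\|M_{L_0}^t\varphi_t-\psi_t\|^2=\|M^t_{L_0}\varphi_t\|^2-\|\psi_t\|^2$ is continuous at $t_*$, and it is small there when $L_0$ is large. With the continuity of $M_{L_0}^t\varphi_t$, this gives the first limit. The second follows from $\|M_L^t\varphi_t-\psi_t\|\le\|M_{L_0}^t\varphi_t-\psi_t\|+O(L_0/L)$.

\begin{lemm}\label{lemmSquare}
Let $(t_n,T_n)$ be a sequence of scales. Let $Q_n\subset X(t_n,T_n)\setminus\Sigma$ be embedded open squares of a fixed size, with horizontal and vertical sides. Along a subsequence, there is a value $w$ of $\psi$ such that $\area(Q_n\setminus\{\psi=w\})\to0$ and $\int_\gamma(e^{-T_n}\nu_{t_n}-w\,dy)\to0$, uniformly over paths $\gamma$ in $Q_n$.
\end{lemm}

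\begin{proof}
Identify $Q_n$ with $(0,\ell)^2$, and let $F_n$ be the primitive of $e^{-T_n}\nu_{t_n}$ which vanishes at the center. By~\eqref{eqnShear}, the $F_n$ are uniformly Lipschitz and $\partial_xF_n\to0$. So a subsequence converges uniformly to a function $F(y)$. For $0<\theta<\ell$ and $y<\ell-\theta$,
\[
\frac{F_n(x,y+\theta)-F_n(x,y)}{\theta}=\big(M^{t_n}_{\theta e^{T_n}}\varphi_{t_n}\big)(x,y).
\]
By~\eqref{eqnUnif}, both $\psi_{t_n}$ and $\psi$, read in these coordinates, converge in $L^2$ on $\{y<\ell-\theta\}$ to $(F(y+\theta)-F(y))/\theta$. The first function does not depend on $y$, so the limit is a constant $w$. The second takes finitely many values, so $w$ is one of them. Being the limit of $\psi$, the constant $w$ does not depend on $\theta$. Thus $F$ is affine with slope $w$, and both claims follow.
\end{proof}

Call a translation surface $Z$ a \textbf{limit} if there are a sequence of scales and $\eps_n$-charts $h_n$ of $Z$ in $X(t_n,T_n)$, with $\eps_n\to0$, such that the images of the $h_n$ meet $P$ in sets of area bounded away from zero.

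\begin{lemm}\label{lemmHoro}
Let $Z$ be a limit, and let $t_n'=t_n+s_ne^{-2T_n}$ with $|s_n|\le2$ and $s_n\to s$.
\begin{enumerate}
\item[(a)] The area of $h_n(Z[\eps_n])\setminus P$ tends to $0$.
\item[(b)] Uniformly over paths $\gamma$ of bounded length in a compact subset of $Z\setminus\Sigma$, the holonomy of $h_n\gamma$ in $X(t_n',T_n)$ tends to $u_{v\cdot s}\hol\gamma$.
\item[(c)] Suppose that $Z'=G_\tau u_{v\cdot s}Z$ has $\sys Z'\ge10\rho$, and view $Z'[2\rho]$ as a subset of $Z$. For large $n$, we have $r\ge\rho$ on $h_n(Z'[2\rho])$ in $X(t_n',T_n+\tau)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix a small $\delta$, cover $Z[\delta]$ by finitely many small open squares, and apply Lemma~\ref{lemmSquare} to the corresponding squares in $X(t_n,T_n)$. Along any subsequence on which all the values $w$ exist, overlapping squares have the same value. Since $Z[\delta]$ is connected and its image meets $P$ in a definite area, that value is $v$. Letting $\delta\to0$ gives (a), and~\eqref{eqnShear} gives (b).

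For (c), each $z\in Z'[2\rho]$ is the center of an embedded closed disc of radius $3\rho/2$ in $Z'\setminus\Sigma$. Its image $\Delta$ is a topological disc in $X(t'_n,T_n+\tau)\setminus\Sigma$. Develop $\Delta$ into the plane, sending $h_n(z)$ to $0$. By (b), its boundary develops uniformly close to the parametrized circle of radius $3\rho/2$. So the developing map has degree one over the disc of radius $\rho$. It is an orientation-preserving local isometry, so it has an isometric inverse over that disc.
\end{proof}

\subsection{A limit of maximal complexity}
Limits exist. Indeed, take horizontal intervals in $X(t_*)$ with lengths tending to zero. By minimality, the first return map to each of them decomposes $X(t_*)$, up to a null set, into a bounded number of embedded open rectangles. One of these meets $P$ in an area bounded below. Its width tends to zero, so it becomes a square in $X(t_*,T_n)$ for some $T_n\to\infty$. Apply Lemma~\ref{lemmCompact} at the centers of these squares. By~\eqref{eqnRad}, slightly smaller concentric squares miss the boundaries of the charts, and so lie in their images.

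Choose a limit $Z^*$ of maximal complexity.\footnote{Arguments by maximal complexity go back to S.~Kerckhoff, H.~Masur and J.~Smillie~\cite{KMS}. The use of flat limits to compare ergodic averages goes back to Masur~\cite{Ma2}.} Put $m=\xi(Z^*)$ and $a=\area Z^*$. The next lemma supplies our moves. Nondivergence is applied to Cantor measures in the same way in~\cite{KW}.

\begin{lemm}\label{lemmMove}
For every small enough $\rho>0$ there is $\tau\ge1$ with the following property. Let $\xi(Z)\le m$, $a/2\le\area Z\le A$ and $\sys Z\ge\rho$. If $t\in K$ and $T$ is large, then there is $s$ with $|s|\le1$ and $t+se^{-2T}\in K$ such that $\sys G_\tau u_{v\cdot s}Z\ge10\rho$.
\end{lemm}

\begin{proof}
Put $\lambda=\beta/10$. Define points $t_w\in K$, indexed by finite binary words, as follows. Let $t_\emptyset=t$ and $t_{w0}=t_w$. For $w$ of length $n$, use diffuseness to choose $t_{w1}\in K$ with
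\[
|t_{w1}-t_w|\le\tfrac12\lambda^ne^{-2T},\qquad |v\cdot(t_{w1}-t_w)|\ge\tfrac12\beta|v|\lambda^ne^{-2T}.
\]
Each infinite word gives a point $t+se^{-2T}\in K$ with $|s|\le1$, and a number $\sigma=v\cdot s/|v|$. If two words have a longest common prefix of length $n$, their numbers differ by at least $\beta\lambda^n/4$ and at most $2\lambda^n$. So the image $\mu$ of the fair coin measure satisfies the hypothesis of nondivergence, with constants depending only on $\beta$.

We have $G_\tau u_{v\cdot s}Z=u_{R\sigma}G_\tau Z$ with $R=|v|e^{2\tau}$. A saddle connection of $Z$ with holonomy $(x,y)$ has length at least $e^\tau(|x|+|v||y|)\ge e^\tau\rho\min(1,|v|)$ for one of $\sigma=\pm1$. This exceeds $\sqrt A$ when $\tau$ is large. After rescaling to area one, we find that the set of $\sigma$ with $\sys u_{R\sigma}G_\tau Z<10\rho$ has measure at most $C(10\rho\sqrt{2/a})^\theta$. This is less than $1$ for small $\rho$.
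\end{proof}

Fix $\rho$ so small that Lemma~\ref{lemmMove} applies, that $\sys Z^*\ge10\rho$, and that on any surface of complexity at most $m$ the $2\rho$-neighborhood of $\Sigma$ has area at most $a/16$. Then fix $\tau$.

\subsection{The induction step}
Call a piece $W$ of $X(t,T)$ \textbf{good} if
\[
\xi(W)=m,\qquad r\ge\rho\ \text{ on }W,\qquad\area(W\cap P)\ge a/2.
\]

\begin{lemm}\label{lemmStep}
Let $\eps>0$ be small. If $t\in K$ is close enough to $t_*$, $T$ is large enough, and $W$ is a good piece of $X(t,T)$, then the following hold.
\begin{enumerate}
\item[(a)] There are a surface $Z$, with $\sys Z\ge\rho$ and $\area Z\le A$, and an $\eps$-chart $h$ of $Z$ in $X(t,T)$ whose image is $W$ with collars attached. Moreover, $W\subset h(Z[\rho/2])$.
\item[(b)] There are $t'\in K$ with $|t'-t|\le e^{-2T}$, and $Z'=G_\tau u_\sigma Z$ with $|\sigma|\le|v|$ and $\sys Z'\ge10\rho$, such that the piece $W'=h(Z'[2\rho])$ of $X(t',T+\tau)$ satisfies
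\[
r\ge\rho\ \text{ on }W',\qquad\area(W'\cap P)\ge\area Z-a/8.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
Otherwise there are counterexamples $W_n$ along a sequence of scales. Apply Lemma~\ref{lemmCompact} at points of $W_n$, obtaining $Z$ and $h_n$. By~\eqref{eqnRad} and connectedness, $W_n\subset h_n(Z[\rho/2])$ for large $n$. Thus $Z$ is a limit, and $a/2\le\area Z\le A$.

By maximality, $\xi(Z)\le m=\xi(W_n)$. Hence the image of $h_n$ is $W_n$ with collars attached. A saddle connection of $Z$ has nonzero holonomy, so it cannot lie in a disc containing just one marked point. It therefore meets $h_n^{-1}(W_n)\subset Z[\rho/2]$, and $\sys Z\ge\rho$. Restricting $h_n$ to $Z[\eps]$ gives (a) for large $n$.

Now apply Lemma~\ref{lemmMove} to $Z$ and $(t_n,T_n)$. Pass to a subsequence along which the resulting $s_n$ converge to some $s$. Then $Z'=G_\tau u_{v\cdot s}Z$ has $\sys Z'\ge10\rho$. With $t'=t_n+s_ne^{-2T_n}$, Lemma~\ref{lemmHoro}(a),(c) and the choice of $\rho$ give (b) for large $n$. This is a contradiction.
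\end{proof}

\subsection{The area is preserved}
To repeat the step forever, we must check that losses of area do not accumulate. From here on, $C$ denotes constants which may depend on $\rho$ and $\tau$, but not on $\eps$ or on the number of steps.

A \textbf{basis} of a piece $W$ is a system $\bb=(\alpha_l,\alpha'_l)_l$ of loops in $W$ which gives a symplectic basis for the homology of the closed surface obtained by capping $W$. Put
\[
\mathcal A(\bb,t)=\sum_l\hol\alpha_l\wedge\hol\alpha'_l,
\]
with holonomies taken in $X(t)$ or, equivalently, in any $X(t,T)$. On a closed translation surface, the same expression is the area.

To start the induction, take the charts $h_n^*$ which exhibit $Z^*$ as a limit. For a large $n$, rename the corresponding scale $(t_0,T_0)$ and put $W_0=h_n^*(Z^*[2\rho])$. Let $\bb_0$ be the image of a fixed basis of $Z^*[2\rho]$. By Lemma~\ref{lemmHoro}, we may choose $n$, depending on $\eps$, so that $W_0$ is good and
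\begin{equation}\label{eqnStart}
|\mathcal A(\bb_0,t)-a|\le a/8\qquad\text{whenever }|t-t_0|\le2e^{-2T_0}.
\end{equation}
We also require that Lemma~\ref{lemmStep} hold for all such $t\in K$ and all $T\ge T_0$.

Put $T_j=T_0+j\tau$. Given a good piece $W_j$ of $X(t_j,T_j)$, Lemma~\ref{lemmStep} provides $Z_j$, $h_j$, $Z_j'$, $t_{j+1}$ and $W_{j+1}$. All these pieces are isotopic in $S\setminus\Sigma$, and
\begin{equation}\label{eqnNest}
|t_j-t_i|\le2e^{-2T_i}\qquad(i\le j).
\end{equation}
The surfaces $Z_j$ and $Z_j'$ lie in a fixed compact subset of a finite union of strata. So we can choose a basis of $Z_j'[2\rho]$ of length at most $C$. Let $\bb_{j+1}$ be its image in $W_{j+1}$.

Suppose that $W_0,\dots,W_j$ are good. We show that $\area Z_j\ge3a/4$, so that $W_{j+1}$ is good as well.

Fix $i<j$. Both $\bb_i$ and $\bb_{i+1}$ pull back under $h_i$ to bases on $Z_i$ which have length at most $C$ and stay at distance at least $1/C$ from the marked points. They therefore cross a Delaunay triangulation of $Z_i$ at most $C$ times, up to homotopy. Their bivectors $\sum\alpha_l\wedge\alpha_l'$ agree in $\bigwedge^2H_1(Z_i)$. In $\bigwedge^2H_1(Z_i\setminus\Sigma)$ they thus differ by $\sum_c c\wedge\gamma_c$, where $c$ runs over the boundary classes and each $\gamma_c$ is a combination, with bounded coefficients, of loops of bounded length.

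We evaluate holonomies at the last parameter $t_j$. By~\eqref{eqnShear} and~\eqref{eqnNest}, $X(t_j,T_i)$ is uniformly bilipschitz to $X(t_i,T_i)$. Let $(x_c,y_c)$ be the holonomy of $c$ in $X(t_j)$. It does not depend on $i$, because the pieces are isotopic. We get
\[
|\mathcal A(\bb_{i+1},t_j)-\mathcal A(\bb_i,t_j)|\le C\eta_i,\qquad\text{where }\ \eta_i=\sum_c\big(e^{T_i}|x_c|+e^{-T_i}|y_c|\big).
\]
The boundary curves of $h_i$ have length at most $C\eps$, so $\eta_i\le C\eps$ for $0\le i\le j$. But $\eta_i$ is the sum of an increasing and a decreasing geometric progression. Hence
\[
\sum_{i<j}\eta_i\le C(\eta_0+\eta_j)\le C\eps .
\]
Since $h_j$ is an $\eps$-chart, we also have $|\area Z_j-\mathcal A(\bb_j,t_j)|\le C\eps$. Together with~\eqref{eqnStart}, this gives $\area Z_j\ge7a/8-C\eps$. We fix $\eps$ so that $C\eps\le a/8$, and the induction never stops.

\subsection{The piece is the whole surface}
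By~\eqref{eqnNest}, the $t_j$ converge to some $t_\infty\in K$, and $X(t_\infty,T_j)$ is uniformly bilipschitz to $X(t_j,T_j)$. Let $c$ be a boundary curve of $W_0$. For every $j$, it is homotopic in $S\setminus\Sigma$ to a loop of length at most $C$ in $X(t_\infty,T_j)$.

Suppose that $c$ does not bound a disc with one marked point. Pulled tight in $X(t_\infty)$, it is then represented by a nonempty chain of saddle connections. Tightness is an affine invariant, so this chain minimizes length in the class of $c$ on every $X(t_\infty,T)$. Its saddle connections therefore have bounded length as $T_j\to\infty$, and so they are vertical. This is impossible, as $t_\infty\in K\subset U\setminus N$.

Thus every boundary curve of $W_j$ bounds a disc with one marked point. Since $W_j$ has positive genus, these discs make up its complement. A saddle connection of $X(t_j,T_j)$ cannot lie in one of them. It therefore meets $W_j$, where $r\ge\rho$, and so $\sys X(t_j,T_j)\ge\rho$ for all $j$. Consequently $\sys X(t_\infty,T)\ge1/C$ for all $T\ge T_0$. Hence $t_\infty\in K$ is a bounded parameter, which proves the theorem. \qed

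\begin{rema}
The hypothesis on the twist cannot be dropped from Theorem~\ref{thmIET}. Take an exchange without connections which is not uniquely ergodic~\cite{Ke2}. The masses which its invariant probability measures give to the $d$ intervals fill out a nontrivial simplex of length vectors. Every exchange in this simplex is conjugate to the original one. So none of them has a connection, and none is badly approximable.
\end{rema}

\begin{rema}\label{remOpen}
Among nondegenerate analytic manifolds, Corollary~\ref{coroMan} leaves out only the isotropic ones, for which $g\ge2$ and $\dim M<d-g$. There the speed $v$ can vanish, and the limiting deformation need not be a horocycle. We do not know whether every such manifold contains a badly approximable exchange.
\end{rema}

\begin{thebibliography}{99}

\bibitem{BHNS} D. Badziahin, S. Harrap, E. Nesharim, and D. Simmons, {\em Schmidt games and Cantor winning sets}, arXiv:1804.06499.

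\bibitem{BV} D. Badziahin and S. Velani, {\em Badly approximable points on planar curves and a problem of Davenport}, Math. Ann. {\bf 359} (2014), 969--1023.

\bibitem{Be} V. Beresnevich, {\em Badly approximable points on manifolds}, Invent. Math. {\bf 202} (2015), 1199--1240.

\bibitem{BNY1} V. Beresnevich, E. Nesharim, and L. Yang, {\em $\mathbf{Bad}(\mathbf w)$ is hyperplane absolute winning}, Geom. Funct. Anal. {\bf 31} (2021), 1--33.

\bibitem{BNY2} V. Beresnevich, E. Nesharim, and L. Yang, {\em Winning property of badly approximable points on curves}, Duke Math. J. {\bf 171} (2022), 2841--2880.

\bibitem{Bo} M. Boshernitzan, {\em A condition for minimal interval exchange maps to be uniquely ergodic}, Duke Math. J. {\bf 52} (1985), 723--752.

\bibitem{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich, and B. Weiss, {\em The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. {\bf 153} (2012), 319--339.

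\bibitem{CCM} J. Chaika, Y. Cheung, and H. Masur, {\em Winning games for bounded geodesics in moduli spaces of quadratic differentials}, J. Mod. Dyn. {\bf 7} (2013), 395--427.

\bibitem{DS} S. Datta and L. Shao, {\em Hyperplane winning for bad in manifolds}, preprint, arXiv:2610.12037 (2026).

\bibitem{HMU} P. Hubert, L. Marchese, and C. Ulcigrai, {\em Lagrange spectra in Teichm\"uller dynamics via renormalization}, Geom. Funct. Anal. {\bf 25} (2015), 180--255.

\bibitem{Ka} A. Katok, {\em Invariant measures of flows on orientable surfaces}, Dokl. Akad. Nauk SSSR {\bf 211} (1973), 775--778.

\bibitem{Ke1} M. Keane, {\em Interval exchange transformations}, Math. Z. {\bf 141} (1975), 25--31.

\bibitem{Ke2} M. Keane, {\em Non-ergodic interval exchange transformations}, Israel J. Math. {\bf 26} (1977), 188--196.

\bibitem{KMS} S. Kerckhoff, H. Masur, and J. Smillie, {\em Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. {\bf 124} (1986), 293--311.

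\bibitem{KW} D. Kleinbock and B. Weiss, {\em Bounded geodesics in moduli space}, Int. Math. Res. Not. (2004), no.~30, 1551--1560.

\bibitem{Ma1} H. Masur, {\em Interval exchange transformations and measured foliations}, Ann. of Math. {\bf 115} (1982), 169--200.

\bibitem{Ma2} H. Masur, {\em Hausdorff dimension of the set of nonergodic foliations of a quadratic differential}, Duke Math. J. {\bf 66} (1992), 387--442.

\bibitem{MW1} Y. Minsky and B. Weiss, {\em Nondivergence of horocyclic flows on moduli space}, J. Reine Angew. Math. {\bf 552} (2002), 131--177.

\bibitem{MW2} Y. Minsky and B. Weiss, {\em Cohomology classes represented by measured foliations, and Mahler's question for interval exchanges}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 47} (2014), 245--284.

\bibitem{MiWr} M. Mirzakhani and A. Wright, {\em The boundary of an affine invariant submanifold}, Invent. Math. {\bf 209} (2017), 927--984.

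\bibitem{Sch} W. Schmidt, {\em On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. {\bf 123} (1966), 178--199.

\end{thebibliography}
\end{document}
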